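\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tr}{tr}

\title[Rank one boundary weight doubles]{A short proof of the classification of
$E_0$-semigroups obtained from rank one boundary weight doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ and $\psi$ be unital rank one $q$-positive maps on $M_n(\C)$ and
$M_{n'}(\C)$. For a type II Powers weight $\nu$ given by a single vector,
Jankowski proved that the boundary weight doubles $(\phi,\nu)$ and $(\psi,\nu)$
induce cocycle conjugate $E_0$-semigroups precisely when $n=n'$ and $\phi$ is
conjugate to $\psi$. We give a short proof which requires no classification of
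corners. It applies to every type II Powers weight, and the necessity of the
condition holds even if the two doubles have different weights.
\end{abstract}

\maketitle

\section{Introduction}

The weakly continuous one-parameter semigroups of unital $*$-endomorphisms of
$B(H)$ are called $E_0$-semigroups, and the central problem is to classify them
up to cocycle conjugacy (see \cite{arv} for the terminology). Arveson's index
does this for type I, but it cannot separate the many semigroups of type II$_0$.
Powers showed in \cite{powers} that every spatial $E_0$-semigroup arises, up to
cocycle conjugacy, as the Bhat dilation (\cite{bhat}) of a $CP$-flow. Using this
theory, Jankowski constructed in \cite{jan1} a type II$_0$ $E_0$-semigroup from
each boundary weight double $(\phi,\nu)$, where $\phi$ is a unital $q$-positive
map on $M_n(\C)$ and $\nu$ is a type II Powers weight.

Suppose that $\phi(A)=\rho(A)I_n$ and $\psi(D)=\rho'(D)I_{n'}$ for states $\rho$
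and $\rho'$, and that $\nu$ has the form
\begin{equation}\label{pure}
\nu\big(\sqrt{I-\Lambda(1)}\,B\sqrt{I-\Lambda(1)}\big)=(f,Bf).
\end{equation}
The main theorem of \cite{jan2} (Theorem 3.8 there) says that $(\phi,\nu)$ and
$(\psi,\nu)$ induce cocycle conjugate $E_0$-semigroups if and only if $n=n'$ and
$\phi$ is conjugate to $\psi$. The case of faithful states is in \cite{jan1}. The
proof in \cite{jan2} first uses \eqref{pure}, through Proposition 4.6 of
\cite{jan1}, to pass to $q$-corners between matrix maps. It then compares
eigenvalue lists by means of a parametrization of corners, and determines in turn
the idempotent corners, all $q$-corners, and all hyper maximal $q$-corners.

We prove the theorem without that reduction and without those classifications.
A nonzero fixed point $Z$ of a corner from $\phi$ to $\psi$ satisfies the
identity $\rho'(Z^*AZ)=\|Z\|^2\rho(A)$, which shows at once that the eigenvalue
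lists agree and that $Z$ is unique up to a scalar (Lemma \ref{fixed}). The values
of a $q$-corner between the two boundary weight maps are such fixed points
(Proposition \ref{line}). If the $q$-corner is hyper maximal, compressing by the
range projection of $Z$ shows that $Z$ is onto (Proposition \ref{onto}), and the
theorem follows (Theorem \ref{main}). Since \eqref{pure} is never used, we obtain
$n=n'$ for an arbitrary pair of type II Powers weights, a setting in which
Proposition 3.3 of \cite{jan2} gives equality of the eigenvalue lists.

Several ingredients come from earlier work. The limit map in Proposition
\ref{line} is a boundary expectation in the sense of Jankowski, Markiewicz, and
Powers (\cite{jmp1}; see also Lemma 5.3 of \cite{jan1}). They showed that, in
finite dimensions, $q$-corners between unbounded $q$-weight maps of range rank
one again have range rank one. They also gave a cocycle conjugacy criterion for
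the $q$-pure maps of this kind, which in our setting requires faithful states.
Testing at a norming vector, looking for a singular fixed point, and cutting down
a diagonal block are all devices found in \cite{jan2}. The identity for $Z$ is a
vector version of Choi's multiplicative domain argument (\cite{choi}), and the
sufficiency half of the theorem is the unitary equivalence observed by Jankowski
and Markiewicz (\cite{jm}). We prove what we need of each of these. Our proof
quotes only Stinespring's theorem and the general theory recalled in Section 2,
on which \cite{jan2} also rests.

\section{Background}

\subsection{Rank one $q$-positive maps}
We write $\iota$ for the identity map. A linear map $\phi$ on $M_n(\C)$ is
\emph{$q$-positive} if it has no negative eigenvalues and
$\phi(\iota+t\phi)^{-1}$ is completely positive for every $t\geq0$. The unital
rank one examples are exactly the maps $\phi(A)=\rho(A)I_n$, where
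$\rho(A)=\tr(RA)$ is a state. The nonzero eigenvalues of the density matrix $R$,
in decreasing order and with multiplicity, form the \emph{eigenvalue list} of
$\rho$.

The maps $\phi_U(A)=U^*\phi(UAU^*)U$, for $U$ unitary, are said to be
\emph{conjugate} to $\phi$. In the rank one case $\phi_U$ has density matrix
$U^*RU$. Thus two unital rank one $q$-positive maps on the same $M_n(\C)$ are
conjugate exactly when their states have the same eigenvalue list.

A map on $2\times2$ block matrices \emph{acts blockwise} if it has the form
\[
\begin{pmatrix}\phi&\sigma\\ \sigma^*&\psi\end{pmatrix}:
\begin{pmatrix}A&B\\ C&D\end{pmatrix}\longmapsto
\begin{pmatrix}\phi(A)&\sigma(B)\\ \sigma(C^*)^*&\psi(D)\end{pmatrix}.
\]
If this map is completely positive, $\sigma$ is called a \emph{corner} from
$\phi$ to $\psi$.

\subsection{$E_0$-semigroups and $CP$-flows}
Let $K$ be a finite-dimensional Hilbert space, let $H=K\otimes L^2(0,\infty)$,
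and let $\{S_t\}_{t\geq0}$ be the right shift semigroup on $H$. A
\emph{$CP$-flow} over $K$ is a continuous semigroup $\alpha$ of normal completely
positive contractions of $B(H)$ with $\alpha_t(A)S_t=S_tA$. A unital $CP$-flow
has a minimal dilation to an $E_0$-semigroup, and this dilation is unique up to
conjugacy (\cite{bhat}).

For $X\in B(K)$, let $\Lambda(X)\in B(H)$ be the tensor product of $X$ with
multiplication by $e^{-x}$. Put
\[
\Delta=I-\Lambda(I_K),\qquad \fA(H)=\Delta^{1/2}B(H)\Delta^{1/2},\qquad
E_t=S_tS_t^*.
\]
A linear map $\omega$ on $\fA(H)$, with scalar or matrix values, is
\emph{normal} if $B\mapsto\omega(\Delta^{1/2}B\Delta^{1/2})$ is normal on $B(H)$.
Its truncations $\omega_t(A)=\omega(E_tAE_t)$, for $t>0$, are defined on all of
$B(H)$. The projections $E_t$ commute with $\Delta$ and increase to $I$ as
$t\to0^+$, so $\omega_t(A)\to\omega(A)$ for every $A\in\fA(H)$.

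Following \cite{jmp2}, we work with the duals of Powers' boundary weight maps.

\begin{defn}
A \emph{$q$-weight map} over $K$ is a normal completely positive map
$\omega:\fA(H)\to B(K)$ with $\omega(\Delta)\leq I$ such that, for every $t>0$,
the map $\iota+\omega_t\Lambda$ is invertible and
\[
\pi_t=(\iota+\omega_t\Lambda)^{-1}\omega_t
\]
is a completely positive contraction. We call $\{\pi_t\}$ the \emph{generalized
boundary representation} of $\omega$. If $\omega'$ is a $q$-weight map with
generalized boundary representation $\{\pi_t'\}$, then $\omega\geq_q\omega'$ means
that every $\pi_t-\pi_t'$ is completely positive.
\end{defn}

Directly from the formula for $\pi_t$, we have
\begin{equation}\label{res}
\omega_t-\pi_t=\omega_t\Lambda\pi_t=\pi_t\Lambda\omega_t .
\end{equation}
By Theorems 4.17, 4.23, and 4.27 of \cite{powers} (see Section 2.2 of
\cite{jm}), each $q$-weight map $\omega$ is the boundary weight map of a
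$CP$-flow $\alpha$. The two determine one another through
\begin{equation}\label{laplace}
\int_0^\infty e^{-t}\alpha_t(A)\,dt=\Gamma(A)+\Lambda\big(\omega(\Gamma(A))\big),
\qquad \Gamma(A)=\int_0^\infty e^{-t}S_tAS_t^*\,dt .
\end{equation}
The flow is unital exactly when $\omega(\Delta)=I$. In that case its minimal
dilation is the $E_0$-semigroup \emph{induced} by $\omega$.

\begin{defn}
Let $\omega^1$ and $\omega^2$ be $q$-weight maps over $K_1$ and $K_2$. We call
$\gamma$ a \emph{$q$-corner} from $\omega^1$ to $\omega^2$ if
\[
\omega=\begin{pmatrix}\omega^1&\gamma\\ \gamma^*&\omega^2\end{pmatrix}
\]
is a $q$-weight map over $K_1\oplus K_2$. It is \emph{hyper maximal} if $\omega$
is the only $q$-weight map $\omega'$ which acts blockwise, has upper right block
$\gamma$, and satisfies $\omega\geq_q\omega'$.
\end{defn}

We use Powers' general criterion, Theorem 4.56 of \cite{powers}, in the form
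given in Theorem 1.5 of \cite{jmp2}.

\begin{thm}\label{criterion}
Suppose that $\omega^1$ and $\omega^2$ induce $E_0$-semigroups of type II$_0$.
These are cocycle conjugate if and only if there is a hyper maximal $q$-corner
from $\omega^1$ to $\omega^2$.
\end{thm}

\subsection{Boundary weight doubles}
A \emph{type II Powers weight} is a positive normal functional $\nu$ on
$\fA(L^2(0,\infty))$ which satisfies $\nu(\Delta)=1$ and is unbounded in the
operator norm. The numbers $s_t=\nu_t(\Lambda(1))$ increase as $t$ decreases, and
$\|\nu_t\|=\nu_t(I)\leq1+s_t$. Hence $s_t\to\infty$ as $t\to0^+$.

For $K=\C^n$, let $\Omega_\nu:\fA(H)\to M_n(\C)$ apply $\nu$ to each matrix
entry. If $\phi$ is unital and $q$-positive, then $\phi\,\Omega_\nu$ is a
$q$-weight map inducing an $E_0$-semigroup of type II$_0$ (Proposition 3.2 and
Corollary 3.3 of \cite{jan1}). This is the $E_0$-semigroup induced by the
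\emph{boundary weight double} $(\phi,\nu)$.

If $\phi=\rho(\cdot)I_n$, then $\phi\,\Omega_\nu=\mu(\cdot)I_n$, where
$\mu=\rho\,\Omega_\nu$ is positive, $\mu(\Delta)=1$, and $\mu_t\Lambda=s_t\rho$.
Let $T$ be any matrix with $\rho(T)=1$, and put $\xi=\mu(\cdot)T$. Then
$\iota+\xi_t\Lambda=\iota+s_t\rho(\cdot)T$ is the identity on $\ker\rho$ and
multiplies $T$ by $1+s_t$. It is therefore invertible, and
\begin{equation}\label{diag}
(\iota+\xi_t\Lambda)^{-1}\xi_t=\frac{\mu_t(\cdot)}{1+s_t}\,T .
\end{equation}

\section{Our results}

Throughout this section, $\phi=\rho(\cdot)I_n$ and $\psi=\rho'(\cdot)I_{n'}$,
where $\rho$ and $\rho'$ are states with density matrices $R$ and $R'$. We fix
type II Powers weights $\nu$ and $\eta$, and we write
\[
\omega^1=\phi\,\Omega_\nu=\mu(\cdot)I_n,\qquad
\omega^2=\psi\,\Omega_\eta=\mu'(\cdot)I_{n'},
\]
with $s_t=\nu_t(\Lambda(1))$ and $s_t'=\eta_t(\Lambda(1))$.

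\begin{lem}\label{fixed}
Let $\sigma$ be a corner from $\phi$ to $\psi$, and suppose that
$\sigma(Z)=Z\neq0$. Then $\rho$ and $\rho'$ have the same eigenvalue list, $Z$
maps $\range(R')$ bijectively onto $\range(R)$, and every fixed point of $\sigma$
is a multiple of $Z$.
\end{lem}

\begin{proof}
We may assume that $\|Z\|=1$. Put
\[
L=\begin{pmatrix}\phi&\sigma\\ \sigma^*&\psi\end{pmatrix},\qquad
X=\begin{pmatrix}0&Z\\0&0\end{pmatrix},
\]
and choose a unit vector $g\in0\oplus\C^{n'}$ with $\|Xg\|=1$. By Stinespring's
theorem, $L=V^*\theta(\cdot)V$ for a representation $\theta$ and an isometry $V$.
The vector $\theta(X)Vg$ has norm at most one, while its projection onto the
range of $V$ is the unit vector $VL(X)g=VXg$. Hence $\theta(X)Vg=VXg$. For
$A\in M_n(\C)$ and $N=A\oplus0$, this gives
\[
\rho'(Z^*AZ)=(g,L(X^*NX)g)=(VXg,\theta(N)VXg)=(Xg,L(N)Xg)=\rho(A).
\]
In other words, $Y=Z\sqrt{R'}$ satisfies $YY^*=R$. Also $Y^*Y\leq R'$, and both
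sides have trace one, so $Y^*Y=R'$. Thus $R$ and $R'$ have the same nonzero
eigenvalues with the same multiplicities. In particular they have the same rank.
Since $Z(\range(R'))=\range(Y)=\range(R)$, the restriction of $Z$ to $\range(R')$
is a bijection onto $\range(R)$.

The last conclusion holds for every nonzero fixed point. Given a fixed point
$Z_1$, restrict $Z$ and $Z_1$ to $\range(R')$ and let $c$ be an eigenvalue of the
operator $Z^{-1}Z_1$ on that space. Then $Z_1-cZ$ is a fixed point which is not
injective on $\range(R')$, so it is zero.
\end{proof}

\begin{prop}\label{line}
Let $\gamma$ be a nonzero $q$-corner from $\omega^1$ to $\omega^2$. Then $\rho$
and $\rho'$ have the same eigenvalue list, and $\range(\gamma)=\C Z$ for a matrix
$Z\in M_{n,n'}(\C)$ with $\range(R)\subseteq\range(Z)$.
\end{prop}

\begin{proof}
Let $\omega$ be the $q$-weight map over $\C^n\oplus\C^{n'}$ with blocks
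$\omega^1,\gamma,\gamma^*,\omega^2$. Both $\omega_t$ and $\Lambda$ act blockwise,
so $\pi_t$ is computed one block at a time. By \eqref{diag},
\begin{equation}\label{pi}
\pi_t=\begin{pmatrix}\dfrac{\mu_t(\cdot)}{1+s_t}\,I_n&\kappa_t\\[2ex]
\kappa_t^*&\dfrac{\mu'_t(\cdot)}{1+s'_t}\,I_{n'}\end{pmatrix},
\qquad \kappa_t=(\iota+\gamma_t\Lambda)^{-1}\gamma_t .
\end{equation}
The maps $\pi_t\Lambda$ are completely positive contractions of $M_{n+n'}(\C)$,
so they converge to a completely positive map $L$ along some sequence
$t_k\to0^+$. Their diagonal blocks are $\frac{s_t}{1+s_t}\phi$ and
$\frac{s'_t}{1+s'_t}\psi$, and $s_t,s_t'\to\infty$. Hence the upper right block
$\sigma$ of $L$ is a corner from $\phi$ to $\psi$.

Since $0\leq\mu_t(\Delta),\mu'_t(\Delta)\leq1$, equation \eqref{pi} shows that
$\pi_t(\Delta)\to0$. The operators between $0$ and $\Delta$ span $\fA(H)$, so
$\pi_t(A)\to0$ for every $A\in\fA(H)$. By \eqref{res},
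\[
\omega_t(A)-\pi_t(A)=\pi_t\Lambda\big(\omega_t(A)\big),
\]
and taking the limit along $t_k$ gives $\omega(A)=L(\omega(A))$. Thus $\sigma$
fixes every value of $\gamma$, and Lemma \ref{fixed} applies.
\end{proof}

\begin{prop}\label{onto}
If $\gamma$ is a hyper maximal $q$-corner from $\omega^1$ to $\omega^2$, then
$\gamma\neq0$ and $n\leq n'$.
\end{prop}

\begin{proof}
Define $\omega$ and $\pi_t$ as in the previous proof. Since $\omega\geq_q0$ and
$\omega\neq0$, hyper maximality rules out $\gamma=0$. Take $Z$ from Proposition
\ref{line}, and let $Q\in M_n(\C)$ be the projection onto its range. Then $QZ=Z$
and $\rho(Q)=1$. With $W=Q\oplus I_{n'}$, the map
\[
\omega'=W\omega(\cdot)W=
\begin{pmatrix}\mu(\cdot)Q&\gamma\\ \gamma^*&\mu'(\cdot)I_{n'}\end{pmatrix}
\]
is normal and completely positive, and $\omega'(\Delta)=W\leq I$.

Only the upper left block has changed. By \eqref{diag} with $T=Q$, the map
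$\iota+\omega'_t\Lambda$ is invertible, and
$\pi'_t=(\iota+\omega'_t\Lambda)^{-1}\omega'_t$ is given by \eqref{pi} with $Q$
in place of $I_n$. By \eqref{res}, $\kappa_t=\gamma_t-\gamma_t\Lambda\kappa_t$
takes its values in $\C Z$, so $Q\kappa_t(\cdot)=\kappa_t$. Therefore
\[
\pi_t'=W\pi_t(\cdot)W,\qquad
(\pi_t-\pi_t')(A)=\frac{\mu_t(A_{11})}{1+s_t}\,(I_n-Q)\oplus0 .
\]
The first formula shows that $\pi_t'$ is a completely positive contraction, so
$\omega'$ is a $q$-weight map. The second shows that $\omega\geq_q\omega'$. Hyper
maximality now gives $\omega'=\omega$, that is, $Q=I_n$. Hence $Z$ maps $\C^{n'}$
onto $\C^n$, and $n\leq n'$.
\end{proof}

The theorem of \cite{jan2} is the case of the following result in which
$\eta=\nu$ and $\nu$ has the form \eqref{pure}.

\begin{thm}\label{main}
Let $\phi$ and $\psi$ be unital rank one $q$-positive maps on $M_n(\C)$ and
$M_{n'}(\C)$, and let $\nu$ and $\eta$ be any type II Powers weights.
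\begin{enumerate}[(i)]
\item If $(\phi,\nu)$ and $(\psi,\eta)$ induce cocycle conjugate
$E_0$-semigroups, then $n=n'$ and $\phi$ is conjugate to $\psi$.
\item If $n=n'$ and $\phi$ is conjugate to $\psi$, then $(\phi,\nu)$ and
$(\psi,\nu)$ induce conjugate, hence cocycle conjugate, $E_0$-semigroups.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Theorem \ref{criterion} provides a hyper maximal $q$-corner from $\omega^1$
to $\omega^2$. By Propositions \ref{onto} and \ref{line}, we have $n\leq n'$, and
$\rho$ and $\rho'$ have the same eigenvalue list. Exchanging the two doubles
gives $n'\leq n$. Thus $n=n'$, and $\phi$ is conjugate to $\psi$.

(ii) Let $\psi=\phi_U$, let $\tilde U=U\otimes I$, and let $\alpha$ be the
$CP$-flow of $\phi\,\Omega_\nu$. Since $\tilde U$ commutes with the shifts,
$\beta_t(A)=\tilde U^*\alpha_t(\tilde UA\tilde U^*)\tilde U$ defines a unital
$CP$-flow. Conjugating \eqref{laplace} by $\tilde U$ shows that the boundary
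weight map of $\beta$ is
\[
A\longmapsto U^*\phi\big(\Omega_\nu(\tilde UA\tilde U^*)\big)U
=U^*\phi\big(U\Omega_\nu(A)U^*\big)U=\psi(\Omega_\nu(A)).
\]
So the two doubles give unitarily equivalent $CP$-flows, and their minimal
dilations are conjugate by the uniqueness in Bhat's theorem.
\end{proof}

\end{document}
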